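\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbS}{\mathbb{S}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\fN}{\mathfrak{N}}
\newcommand{\ax}[1]{\mathbf{#1}}
\newcommand{\ZF}{\ax{ZF}}
\newcommand{\ZFC}{\ax{ZFC}}
\newcommand{\AC}{\ax{AC}}
\newcommand{\ACC}{\ax{ACC}}
\newcommand{\ADC}{\ax{ADC}}
\newcommand{\PIT}{\ax{PIT}}
\newcommand{\WO}{\ax{WO}}
\newcommand{\SPOT}{\ax{SPOT}}
\newcommand{\SPOTS}{\ax{SPOTS}}
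\newcommand{\st}{\operatorname{\mathbf{st}}}
\newcommand{\fin}{\operatorname{\mathbf{fin}}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\om}{\omega}
\newcommand{\uhr}{\upharpoonright}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\eqi}{\leftrightarrow}
\newcommand{\sfa}{\mathsf{a}}
\newcommand{\sfb}{\mathsf{b}}
\newcommand{\sfc}{\mathsf{c}}
\newcommand{\str}[1]{{}^{\ast}{#1}}

\begin{document}

\title[Choice in multi-level Nonstandard Analysis]{How Much Choice Does Multi-level Nonstandard Analysis Need?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hrbacek proved that $\SPOTS$, his nonstandard set theory with many levels of standardness, is conservative over $\ZF+\ADC$ (Dependent Choice), and conjectured that it is conservative over $\ZF$. We disprove the conjecture. A fragment with three levels, one shift embedding and no Standardization beyond standard parts proves a statement about $\om_1$ that does not follow from $\ZF$ and a well-ordering of $\bbR$. Nor is $\SPOTS$ conservative over $\ZF+\ACC$ (Countable Choice). On the other hand, $\ADC$ can be weakened to $\ACC$ together with Dependent Choice for reals, neither of which can be dropped, or replaced by the Prime Ideal Theorem. If the schema of parameter-free Standardization is omitted, a well-ordering of $\cP(\bbR)$ suffices.
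\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The usual models of Nonstandard Analysis give rise to nonprincipal ultrafilters, so they cannot be constructed in $\ZF$. Hrbacek and Katz~\cite{HK} showed that reasoning with infinitesimals nevertheless does not require the Axiom of Choice ($\AC$): their theory $\SPOT$, based on Standard Part, Nontriviality and Transfer, is a conservative extension of $\ZF$.

Some arguments need several levels of standardness, together with elementary embeddings that shift the levels. A prominent example is Jin's proof~\cite{Jin} of Szemer\'edi's Theorem. To accommodate them, Hrbacek~\cite{H} introduced a theory $\SPOTS$ and a stronger theory $\ax{SCOTS}$. He proved that the latter is a conservative extension of $\ZF+\ADC$; hence $\SPOTS$ is conservative over $\ZF+\ADC$. The assertion that $\ADC$ can here be replaced by $\ACC$ \cite[Theorem 4.7]{H} is withdrawn as unproved in the corrected version of that paper. Hrbacek also conjectured that $\SPOTS$ is a conservative extension of $\ZF$.

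We show that the conjecture and the withdrawn assertion are both false. The reason for the first failure is simple. With one level of standardness, the shadows of the terms of an internal sequence form only an external sequence. With a second level and a shift, they can be collected into an internal sequence, and this has consequences for standard sets. The argument uses only standard parts and the first two nonstandard levels of Jin's framework, so it applies to any axiomatization that has these features. It casts no doubt on the provability in $\ZF$ of arithmetical results such as Szemer\'edi's Theorem.

We also show that much less than $\ADC$ suffices. The following table gives the status of conservativity over $\ZF$ plus various hypotheses. Here $\WO(Y)$ says that $Y$ can be well-ordered, $\ADC(Y)$ is Dependent Choice for relations on $Y$, $\PIT$ is the Boolean Prime Ideal Theorem, and $\SPOTS^\circ$ is $\SPOTS$ without the schema $\ax{SN}$ of parameter-free Standardization.

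\medskip
\begin{center}
\begin{tabular}{l|c|c}
Hypothesis & $\SPOTS$ & $\SPOTS^\circ$\\ \hline
none, $\ADC(\bbR)$, or $\WO(\bbR)$ & no & no\\
$\ACC$ & no & no\\
$\ACC+\ADC(\bbR)$ & yes & yes\\
$\PIT$ & yes & yes\\
$\WO(\cP(\bbR))$, or $\ADC(V_{\om+\om+1})$ & open & yes
\end{tabular}
\end{center}
\medskip

Section~\ref{theory} recalls the axioms and states the results precisely. Section~\ref{principles} derives two choice principles in $\SPOTS$, and Section~\ref{noncons} constructs models in which they fail. Section~\ref{ultra} develops a form of iterated ultrapower, which is used in Section~\ref{cons} to prove the positive results. The sources of the methods are indicated where they are used.

\section{The theory \textbf{SPOTS}}\label{theory}

We follow \cite[Section 4]{H}. \emph{Labels} $\sfa,\sfb,\ldots$ are standard finite subsets of $\bbN$. Besides $\in$, the language has symbols that define, uniformly in the labels, classes $\bbS_\sfa$ and partial maps $\bI_\sfa^\sfb$. The standard sets are the elements of $\bbS_0=\bbS_\emptyset$. Since $n=\{0,\ldots,n-1\}$, we have $\bbS_1=\bbS_{\{0\}}$ and $\bbS_2=\bbS_{\{0,1\}}$. Put
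\[
r\oplus\sfa=\{r+s\mid s\in\sfa\},\qquad r\boxplus\sfa=r\cup(r\oplus\sfa).
\]

\emph{Admissible} formulas are built from $u=v$, $u\in v$, $v\in\bbS_\sfa$ and $\bI_\sfa^\sfb(u)=v$ by connectives and by quantifiers restricted to the classes $\bbS_\sfa$. For such $\Phi$, replacing every label $\sfa$ by $r\boxplus\sfa$ gives $\Phi^{\uparrow r}$.

\emph{Standardization} is the schema
\[
\forall^{\st}A\;\exists^{\st}B\;\forall^{\st}x\;(x\in B\eqi x\in A\wedge\Phi(x)),
\]
where $\Phi$ is any formula of the language, with any parameters. Its special cases $\ax{SN}$, $\ax{SF}$ and $\ax{SC}$ require, respectively, that the parameters be standard, that $A$ be finite, and that $A=\bbN$. \emph{Idealization} is the schema
\[
\forall^{\st\fin}b\;\exists y\;\forall x\in b\;\phi(x,y)\eqi\exists y\;\forall^{\st}x\;\phi(x,y)
\]
for $\in$--formulas $\phi$ with any parameters.

The axioms of $\SPOTS$ are $\ZF$ (in the $\in$--language), $\ax{SN}$, $\ax{SF}$, and the following.
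\begin{itemize}
\item[$\ax{O}$] Some $\nu\in\bbN\cap\bbS_1$ is nonstandard.
\item[$\ax{SP}$] Every $A\subseteq\bbN$ has the same standard elements as some standard $B\subseteq\bbN$.
\item[$\ax{GT}$] Every $\bbS_\sfa$ is an $\in$--elementary subclass of the universe. (The case $\sfa=\emptyset$ is \emph{Transfer}.)
\item[$\ax{IS}$] (1) Only labels occur as indices, and $\bI_\sfa^\sfb$ is empty unless $|\sfa|=|\sfb|$.

\noindent(2) Every set belongs to some $\bbS_\sfa$.

\noindent(3) $\bbS_{\sfa\cap\sfb}=\bbS_\sfa\cap\bbS_\sfb$.

\noindent(4) For labels of equal size, $\bI_\sfa^\sfb$ is an $\in$--isomorphism of $\bbS_\sfa$ onto $\bbS_\sfb$, $\bI_\sfa^\sfa$ is the identity, and $\bI_\sfb^\sfc(\bI_\sfa^\sfb(x))=\bI_\sfa^\sfc(x)$.

\noindent(5) If the increasing bijection $\sfa\to\sfa'$ carries $\sfb\subseteq\sfa$ onto $\sfb'$, then $\bI_\sfa^{\sfa'}$ extends $\bI_\sfb^{\sfb'}$.
\item[$\ax{HO}$] If $\Phi$ is admissible, $r\in\bbN$ is standard and $\bar x$ is a tuple from $\bbS_\sfa$, then $\Phi(\bar x)\eqi\Phi^{\uparrow r}(\bI_\sfa^{r\oplus\sfa}(\bar x))$.
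\end{itemize}
By (4) and (5), the maps $\bI_\sfa^\sfb$ fix all standard sets. We use without comment that sets $\in$--definable from elements of $\bbS_\sfa$ belong to $\bbS_\sfa$, and that the standard natural numbers form an initial segment of $\bbN$ \cite[Lemma 2.1]{HK}.

A theory $\Sigma$ is \emph{conservative over} an $\in$--theory $T$ if every $\in$--sentence provable in $T+\Sigma$ is provable in $T$. It is a \emph{conservative extension} of $T$ if it also proves $T$. Unprovability statements assume the consistency of $\ZF$. We write $\AC_\lambda$ for choice for families indexed by the cardinal $\lambda$.

\begin{thm}\label{A}
There is an $\in$--sentence that is provable in $\SPOTS$ without $\ax{SN}$ and $\ax{SF}$, but not in $\ZF+\WO(\bbR)$. In particular, $\SPOTS$ is conservative neither over $\ZF$ nor over $\ZF+\ADC(\bbR)$.
\end{thm}

\begin{thm}\label{B}
There is an $\in$--sentence that is provable in $\SPOTS^\circ$ but not in $\ZF+\ACC$, nor even in $\ZF+\AC_{\aleph_\om}$.
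\end{thm}

The model for Theorem~\ref{B} can be built with any prescribed aleph in place of $\aleph_\om$. One cannot have all alephs at once, because $\forall\lambda\,\AC_\lambda$ implies $\ADC$ by a theorem of Jensen \cite[Chapter 8]{Jech}.

\begin{thm}\label{C}
\textup{(a)} $\SPOTS+\ax{SC}$ is conservative over $\ZF+\ACC+\ADC(\bbR)$.

\textup{(b)} $\SPOTS$ with Standardization and Idealization is a conservative extension of $\ZF+\PIT$.
\end{thm}

\begin{thm}\label{D}
$\SPOTS^\circ+\ax{SC}$ is conservative over $\ZF+\WO(\cP(\bbR))$ and over $\ZF+\ADC(V_{\om+\om+1})$.
\end{thm}

\begin{prop}\label{E}
$\SPOTS$ without $\ax{SP}$ is a conservative extension of $\ZF$.
\end{prop}

By Theorems~\ref{A} and~\ref{B}, neither hypothesis of Theorem~\ref{C}(a) can be dropped, and $\cP(\bbR)$ cannot be lowered to $\bbR$ in Theorem~\ref{D}.

None of the hypotheses of Theorems~\ref{C} and~\ref{D} implies $\ADC$. Indeed, $\PIT$ does not even imply $\ACC$ \cite{HL}. For the others, take $\kappa$ large in the proof of \cite[Theorem 5.1(1)]{KS}. The resulting model satisfies $\ACC+\neg\ADC$ and has the same $V_{\om+\om+1}$ as its $\ZFC$ ground model.

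\section{Two choice principles in \textbf{SPOTS}}\label{principles}

From now on \emph{reals} are elements of $\cR=\cP(\bbN)$, a group under the symmetric difference $\sd$. We write $E_n=\{k\mid\la n,k\ra\in E\}$ for the sections of a relation $E$. In $\ax{SP}$, the set $\bbN$ may be replaced by any standard countable set.

\subsection{Three levels}
Let $\ax{J}$ be the theory with symbols $\in,\bbS_0,\bbS_1,j$ whose axioms are $\ZF$ and the following.
\begin{itemize}
\item[(J1)] $\bbS_0\subseteq\bbS_1$ are $\in$--elementary subclasses of the universe, and $j$ is an $\in$--elementary embedding of $\bbS_1$ into the universe that fixes $\bbS_0$ pointwise.
\item[(J2)] There is a nonstandard $\nu\in\bbN\cap\bbS_1$, and for every such $\nu$ the number $j(\nu)$ exceeds all elements of $\bbN\cap\bbS_1$.
\item[(J3)] For $i=0,1$, every real has the same elements in $\bbS_i$ as some real that belongs to $\bbS_i$.
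\end{itemize}
Note that $\ax{J}$ includes $\SPOT$.

\begin{prop}\label{J}
Every $\in$--sentence provable in $\ax{J}$ is provable in $\SPOTS$ without $\ax{SN}$ and $\ax{SF}$.
\end{prop}

\begin{proof}
By $\ax{GT}$, it suffices to verify $\ax{J}$ in the universe $\bbS_2$, with $j=\bI_{\{0\}}^{\{1\}}$. Axiom (J1) follows from $\ax{GT}$ and $\ax{IS}$, and (J3) for $i=0$ from $\ax{SP}$. For nonstandard $\nu\in\bbN\cap\bbS_1$, the following admissible formulas with parameters $\bbN,\nu$ are true:
\begin{gather*}
\forall k\in\bbS_0\;(k\in\bbN\to k\in\nu),\\
\forall A\in\bbS_1\;\exists B\in\bbS_0\;\forall k\in\bbS_0\;(k\in\bbN\to(k\in A\eqi k\in B)).
\end{gather*}
Their shifts by $r=1$ give (J2) and the case $i=1$ of (J3).
\end{proof}

A \emph{torsor} is a nonempty set $K$ with a free and transitive action $+$ of the group $\cR$. For $x,z\in K$, let $x-z$ be the unique real $g$ with $x=z+g$. Then $x-z=z-x$ and $x-x'=(x-z)\sd(x'-z)$. The next lemma is the main step towards Theorem~\ref{A}.

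\begin{lem}[$\ax{J}$]\label{key}
Let $\la K_n\mid n\in\bbN\ra$ be a standard sequence of torsors. There are a nonstandard $\nu\in\bbN$ and $y\in\prod_{n<\nu}K_n$ such that $y\uhr m$ is standard for every standard $m$.
\end{lem}

\begin{proof}
Fix a nonstandard $\nu\in\bbN\cap\bbS_1$. Finite choice is provable in $\ZF$, so there is $x\in\bbS_1\cap\prod_{n<\nu}K_n$. Then $x'=j(x)$ belongs to $\prod_{n<j(\nu)}K_n$, and $j(\nu)>\nu$. Let
\[
D=\{\la n,k\ra\mid n<\nu\wedge k\in x'(n)-x(n)\}.
\]
By (J3), some $E\subseteq\bbN^2$ in $\bbS_1$ has the same elements in $\bbS_1$ as $D$. Put $y(n)=x(n)+E_n$ for $n<\nu$.

Fix a standard $m$ and a standard $z\in\prod_{n<m}K_n$. By (J3), some standard $F\subseteq\bbN^2$ has the same standard elements as
\[
\{\la n,k\ra\mid n<m\wedge k\in x(n)-z(n)\}.
\]
Replacing $z$ by the standard sequence $\la z(n)+F_n\mid n<m\ra$, we may assume that $x(n)-z(n)$ has no standard elements for any $n<m$. We show that $y\uhr m=z$.

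Let $n<m$ and $g=x(n)-z(n)\in\bbS_1$. Either $g$ is empty, or $\min g$ is a nonstandard element of $\bbS_1$. By (J2), the real $j(g)=x'(n)-z(n)$ therefore has no elements in $\bbS_1$. Since $D_n=j(g)\sd g$, the reals $E_n$ and $g$ have the same elements in $\bbS_1$. Both belong to $\bbS_1$, so they are equal. Hence $y(n)=x(n)+g=z(n)$.
\end{proof}

A \emph{club} is a closed unbounded subset of $\om_1$. Let $\mathcal B$ be the group of bounded subsets of $\om_1$ under $\sd$. A \emph{germ} is a coset of $\mathcal B$ in $\cP(\om_1)$. Our first principle is the following $\in$--sentence.

\medskip
\noindent$\ax{CG}$ (Club Germs)\quad \emph{Assume $\WO(\bbR)$. Let $\la A_n\mid n\in\bbN\ra$ be a sequence of subsets of $\om_1$ and $\la K_n\mid n\in\bbN\ra$ a sequence of germs. If each $K_n$ contains a club included in $A_n$, then $\bigcap_nA_n\ne\emptyset$.}

\begin{prop}\label{CG}
$\ax{J}$ proves $\ax{CG}$.
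\end{prop}

\begin{proof}
By Transfer, we may assume that the two sequences are standard. A well-ordering of the reals provides a choice of enumerations of all countable ordinals. Hence $\om_1$ is regular, there is an injection $c:\om_1\to\cR$, and $\mathcal B$ is equinumerous with $\cR$. The groups $\mathcal B$ and $\cR$ are well-orderable vector spaces of the same infinite cardinality over the two-element field, so they are isomorphic. Fix a standard $c$ and a standard isomorphism. The latter makes $\la K_n\ra$ a standard sequence of torsors. Let $\nu$ and $y$ be given by Lemma~\ref{key}.

For $n<\nu$ let $C_n=y(n)\setminus\gamma$, where $\gamma<\om_1$ is least such that this set is a club included in $A_n$. For finite sequences $s$ of numbers below $\nu$, define by recursion
\[
\delta_\emptyset=0,\qquad \delta_{s^\frown n}=\min\{\xi\in C_n\mid\xi>\delta_s\}.
\]
If $n$ and $s$ are standard, then $C_n$ and $\delta_s$ are definable from standard parameters and $y\uhr m$, for some standard $m$. So they are standard.

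By (J3), some standard $E\subseteq\bbN^{<\om}\times\bbN$ has the same standard elements as $\{\la s,k\ra\mid k\in c(\delta_s)\}$. For standard $s$, the reals $E_s$ and $c(\delta_s)$ are both standard, hence equal. By Transfer, $\varepsilon_s=c^{-1}(E_s)$ is defined for all $s\in\bbN^{<\om}$. The ordinal $\varepsilon=\sup_s\varepsilon_s$ is standard and less than $\om_1$.

Fix a standard $n$. We have $\varepsilon_s<\varepsilon_{s^\frown n}\in C_n$ for all standard $s$, and so for all $s$ by Transfer. Thus $\varepsilon$ is a limit point of $C_n$, and $\varepsilon\in C_n\subseteq A_n$. One more application of Transfer gives $\varepsilon\in A_n$ for all $n$.
\end{proof}

\subsection{Shifting external formulas}
The sentence $\ax{CG}$ follows from $\ACC$. To get past $\ACC$, we combine $\ax{HO}$ with $\ax{SF}$.

\begin{lem}\label{SC}
$\SPOTS^\circ$ proves $\ax{SC}$ for admissible formulas.
\end{lem}

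\begin{proof}
Let $\Phi(k,\bar p)$ be admissible, with $\bar p$ from $\bbS_\sfa$, and put $\bar q=\bI_\sfa^{1\oplus\sfa}(\bar p)$. By $\ax{SF}$,
\[
\forall n\in\bbS_0\;\bigl[n\in\bbN\to\exists B\in\bbS_0\;\forall k\in\bbS_0\;(k\in B\eqi k\in n\wedge\Phi(k,\bar p))\bigr].
\]
Shift this admissible formula by $1$, and take for $n$ a nonstandard $\nu\in\bbN\cap\bbS_1$. We obtain a set $B$ such that $k\in B\eqi\Phi^{\uparrow1}(k,\bar q)$ for all standard $k\in\bbN$. For such $k$, $\ax{HO}$ also gives $\Phi^{\uparrow1}(k,\bar q)\eqi\Phi(k,\bar p)$. Now apply $\ax{SP}$ to $B\cap\bbN$.
\end{proof}

Write $[r]$ for the class of a real $r$ modulo finite sets. For $s\in\cR^\om$ let $z(s)=\la[s_k]\mid k\in\om\ra$, and let $Z=\{z(s)\mid s\in\cR^\om\}$. We use $+$ for coordinatewise symmetric difference on $\cR^\om$. Let $\Gamma\subseteq\cR^\om$ be the subgroup of sequences whose terms are all finite or cofinite. The \emph{blocks}
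\[
K(s)=\{z(s+g)\mid g\in\Gamma\}
\]
form a partition $\cK$ of $Z$, and $K(s)=K(t)$ iff $s+t\in\Gamma$.

\medskip
\noindent$\ax{DB}$ (Dependent Choice for Blocks)\quad \emph{For all functions $\kappa:\cR\to\cK$ and $\rho:Z\to\cR$ there is a sequence of reals $\la r_n\mid n\in\bbN\ra$ such that $r_{n+1}\in\rho[\kappa(r_n)]$ for all $n$.}

\begin{prop}\label{DB}
$\SPOTS^\circ$ proves $\ax{DB}$.
\end{prop}

\begin{proof}
We may assume that $\kappa$ and $\rho$ are standard. Fix a nonstandard $\nu\in\bbN\cap\bbS_1$. Call $z\in Z$ \emph{selected} if $z=z(s)$ for some standard $s$ such that $\nu\in s_k$ for all standard $k$.

Every standard block has exactly one selected element. For existence, write the block as $K(s)$ with $s$ standard, apply $\ax{SP}$ to $\{k\mid\nu\notin s_k\}$, and complement $s_k$ for all $k$ in the resulting standard set. For uniqueness, let $s$ and $t$ witness that two elements of the block are selected. For standard $k$, the set $s_k\sd t_k$ is standard, is finite or cofinite, and omits $\nu$; hence it is finite. By Transfer, $z(s)=z(t)$.

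For a standard real $r$, let $f(r)$ be the value of $\rho$ at the selected element of $\kappa(r)$; it is standard. The schema $\ax{SF}$ implies induction over the standard natural numbers for all formulas \cite[Proposition 2.5]{H}. So for every standard $n$ there is a unique standard sequence $\la t_0,\ldots,t_n\ra$ with $t_0=\emptyset$ and $t_{i+1}=f(t_i)$ for $i<n$.

The relation ``$k\in t_n$'' is expressed by quantifiers over $\bbS_0$ and $\in$--formulas with arguments in $\bbS_1$. By $\ax{GT}$, these $\in$--formulas can be relativized to $\bbS_1$, so the relation is admissible. Lemma~\ref{SC} gives a standard $E\subseteq\bbN^2$ with $E_n=t_n$ for all standard $n$. By Transfer, $E_{n+1}\in\rho[\kappa(E_n)]$ for all $n$.
\end{proof}

\section{Nonconservativity}\label{noncons}

\subsection{A model in which $\ax{CG}$ fails}
We shoot clubs through stationary sets as in \cite{BHK}. Karagila~\cite[Section 4]{Kar} used this method to make the club filter countably incomplete. The additional point here is that the sequence of germs of the generic clubs can be kept in the model.

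\begin{proof}[Proof of Theorem~\ref{A}]
By Propositions~\ref{J} and~\ref{CG}, it suffices to find a model of $\ZF+\WO(\bbR)+\neg\ax{CG}$.

In $L$, partition $\om_1$ into stationary sets $T_n$, $n\in\om$, and let $A_n=\om_1\setminus T_n$. Let $\bbP_n$ consist of the closed bounded subsets of $\om_1$ included in $A_n$, ordered by end extension. Let $G$ be generic over $L$ for the finite support product of the $\bbP_n$, and let $C_n\subseteq A_n$ be the union of its $n$-th coordinates. Put
\[
K_n=\{C_n\sd b\mid b\in\mathcal B^L\},\qquad \vec K=\la K_n\mid n\in\om\ra,\qquad M=L(\vec K).
\]
Then $M\vDash\ZF$. Every element of $M$ is definable in $L[G]$ from ordinals, $\vec K$ and finitely many of the $C_n$.

We claim that every real $r\in M$ is in $L$. Suppose that $r$ is defined from ordinals, $\vec K$ and $C_0,\ldots,C_{m-1}$. Let $p,q$ be conditions with the same first $m$ coordinates. By extending the other coordinates, we may arrange that for each $n$ the sets $p(n)$ and $q(n)$ are both empty or have the same maximum. The map
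\[
p'\mapsto\la p'(n)\sd p(n)\sd q(n)\mid n\in\om\ra
\]
is then an isomorphism from the conditions below $p$ onto those below $q$. Applied to a generic filter, it changes neither the extension, nor $\vec K$, nor $C_0,\ldots,C_{m-1}$. So $p$ and $q$ cannot decide ``$k\in r$'' differently. It follows that $r\in L[G\uhr m]$.

But $\prod_{n<m}\bbP_n$ adds no reals. To see this, work in $L$. Given a condition and a name for a real, take a countable $H\prec H_\theta$, with $\theta$ large, that contains them and the forcing and satisfies $\delta=H\cap\om_1\in T_m$. Below the condition, take a descending sequence in $H$ that meets all dense sets belonging to $H$. In each coordinate its union has supremum $\delta$, and $\delta\in A_n$ for $n<m$. Adding $\delta$ to each of these unions gives a condition that decides the real.

So $M$ has the same reals as $L$. Consequently $M\vDash\WO(\bbR)$, $\om_1^M=\om_1^L$ and $\mathcal B^M=\mathcal B^L$. In $M$, each $K_n$ is a germ containing the club $C_n\subseteq A_n$, while $\bigcap_nA_n=\emptyset$.
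\end{proof}

\subsection{A model in which $\ax{DB}$ fails}
Call a forcing \emph{$\lambda$-distributive} if the intersection of any $\lambda$-indexed family of dense open sets is dense. In $\ZF$, such a forcing adds no new $\lambda$-sequences of ground model sets, and it preserves $\AC_\lambda$ (Karagila and Schilhan~\cite[Section 3 and Theorem 4.1]{KS}).

We add a counterexample to $\ax{DB}$ by a $\lambda$-distributive forcing. The use of well-orderable, well-founded conditions and of their disjoint amalgamation follows \cite[Theorem 5.1]{KS}. The condition $\bar p$ constructed below plays the role of a balanced condition in the sense of Larson and Zapletal~\cite{LZ}.

Fix an infinite cardinal $\lambda$ in a model $V=L[A]$ of $\ZFC+2^{\aleph_0}\ge\lambda$, where $A$ is a set of ordinals. We work in the extension $W$ of $V$ by $\om_1$ Cohen reals. Countable sequences of reals are also called reals. Let $O(a)$ be the class of sets definable from $a$, $A$ and ordinals. It has a canonical well-ordering, uniformly definable from $a$ and $A$, and $V[y]\subseteq O(y)$ for every real $y$. Let $M$ be the inner model of $\ZF$ consisting of the sets hereditarily definable from $A$, ordinals and reals.

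We give $\Gamma$ the topology of a countable power of a countable discrete group. \emph{Generic} points of $\cR$, $\cR^\om$ or $\Gamma\times\cR$ are Cohen generic ones. For every real $y$, the model $W$ is an extension of $V[y]$ by $\om_1$ Cohen reals. This well-known fact and the homogeneity of Cohen forcing have the following consequences.
\begin{itemize}
\item[(C1)] If a formula with parameters in $V[y]$ holds of a point $c$ generic over $V[y]$, then it holds of all points generic over $V[y]$ in some basic neighborhood of $c$.
\item[(C2)] If $c\in\cR$ is generic over $V[y]$, then every nonempty set of reals in $O(y)$ has an element in $V[y,c]$.
\item[(C3)] There is a perfect subset of $\Gamma\times\cR$ any two distinct points of which are mutually generic over $V[y]$.
\end{itemize}
For (C2), some element of the set is the value of a Cohen name from $V[y]$ at a generic real, and by (C1) that real can be replaced by a finite modification of $c$. For (C3), recall that such a perfect set is added by a countable forcing with finite trees.

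The model $M$ satisfies $\AC_\lambda$. Indeed, let $\la X_\xi\mid\xi<\lambda\ra\in M\cap O(y)$ be a family of nonempty sets, and let $c$ be generic over $V[y]$. Applying (C2) to $\{w\mid X_\xi\cap O(w)\ne\emptyset\}$ shows that each $X_\xi$ meets $O(y,c)$, and we choose the least element of the intersection.

Let $\cY=\cR\cup Z\cup\cK$; this is a disjoint union.

\begin{lem}\label{core}
Let $x$ be a real, let $s\in\cR^\om$ be generic over $V[x]$, and put
\[
K=K(s),\qquad H=\cY\cap\bigcup_{m\in\om}O(x,K,s\uhr m).
\]
\begin{enumerate}
\item $K\notin O(x)$ and $K\cap H=\emptyset$.
\item $H\in O(x,s+g)$ and $H\subseteq O(x,s+g)$ for every $g\in\Gamma$.
\item If $w$ is a real with $x,s\in V[w]$, and $\la g,c\ra\in\Gamma\times\cR$ is generic over $V[w]$, then $\cY\cap O(x,s+g,c)\cap O(w)\subseteq H$.
\end{enumerate}
\end{lem}

\begin{proof}
We use $\tau$ and $\sigma$ for operations definable from $A$ and ordinals.

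(1) If $K=\tau(x)$, then by (C1) we have $K(s')=K$ for all generic $s'$ near $s$. This fails if $s'$ is obtained by replacing $s_0$ with $s_0\sd\{2i\mid i\ge l\}$ for a large $l$.

The second assertion follows by Feferman's argument~\cite{F}. Suppose that $\tau(x,K,s\uhr m)\in K$. Then for $e=\emptyset$ or $e=\om$,
\[
\tau(x,K(s),s\uhr m)(m)=[s_m\sd e].
\]
By (C1), this equation remains true when $s_m$ is replaced with $s_m\sd(\om\setminus l)$ for a large $l$. But the replacement changes the right side and not the left.

(2) We have $K=K(s+g)$. Moreover, $s\uhr m$ and $(s+g)\uhr m$ are ordinal definable from each other. So $s+g$ can replace $s$ in the definition of $H$.

(3) Let $v=\tau(x,s+g,c)=\sigma(w)\in\cY$. By (C1) there is $m$ such that $\tau(x,s+g',c')=v$ for all points generic over $V[w]$ in the ordinal definable set
\[
B=\{\la g',c'\ra\mid g'\uhr m=g\uhr m\wedge c'\cap m=c\cap m\}.
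\]
Consider the following property of a set $u$.
\begin{quote}
There are a real $w'$ and $t\in\cR^\om$, with $K(t)=K$ and $t\uhr m=s\uhr m$, such that $\tau(x,t+g',c')=u$ for all $\la g',c'\ra\in B$ generic over $V[w']$.
\end{quote}
The set $v$ has this property. Suppose that $u$ has it, with witnesses $w'$ and $t$. Then $t=s+h$, where $h\in\Gamma$ is zero in the first $m$ coordinates. Take $\la g',c'\ra\in B$ generic over $V[w,w',t]$. The point $\la h+g',c'\ra$ lies in $B$ and is generic over $V[w]$, so $u=\tau(x,s+h+g',c')=v$. Thus the property defines $v$, and $v\in O(x,K,s\uhr m)$.
\end{proof}

\begin{defn}
In $M$, let $\bbQ$ consist of all pairs $p=\la Y_p,f_p\ra$ such that:
\begin{itemize}
\item $Y_p\subseteq\cY$ is well-orderable and contains the block of each $z\in Y_p\cap Z$;
\item $f_p$ is a partial function from $Y_p\setminus\cK$ to $Y_p$ that sends elements of $\cR$ to $\cK$ and elements of $Z$ to $\cR$;
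\item $p$ has no \emph{path}, that is, no infinite sequence $r_0,z_0,r_1,z_1,\ldots$ in $\dom f_p$ with $r_i\in\cR$, $z_i\in f_p(r_i)$ and $r_{i+1}=f_p(z_i)$.
\end{itemize}
Let $q\le p$ iff $Y_q\supseteq Y_p$, $f_q\supseteq f_p$, and $f_q(v)\notin Y_p$ for all $v\in\dom f_q\setminus\dom f_p$.
\end{defn}

This is a partial order. As $Y_p$ is well-orderable, the existence of a path is absolute between $M$ and $W$. Say that a real $y$ \emph{supports} $p$ if $p\in O(y)$ and $Y_p\subseteq O(y)$. Every condition has a support: take a real from which $p$ and a well-ordering of $Y_p$ are definable.

\begin{lem}\label{dist}
In $M$, the forcing $\bbQ$ is $\lambda$-distributive, and $\{p\mid v\in\dom f_p\}$ is dense for every $v\in\cR\cup Z$.
\end{lem}

\begin{proof}
Let $p\in\bbQ$ and $v_0\in\cR\cup Z$, and let $\vec D=\la D_\xi\mid\xi<\lambda\ra\in M$ be a family of dense open sets. Pick $r^*\in\cR\setminus Y_p$; by (C1), any real generic over $V[y]$, where $y$ supports $p$, will do. Choose a real $x$ that supports $p$ and satisfies $r^*,v_0,\vec D\in O(x)$. Let $s,K,H$ be as in Lemma~\ref{core}.

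\emph{Step 1: the condition $\bar p$.} Put $Y_{\bar p}=H$. Extend $f_p$ to a function $f_{\bar p}$ on all of $H\setminus\cK$ by sending the new arguments from $\cR$ to $K$, and the new arguments from $Z$ to $r^*$. The set $H$ includes $Y_p\cup\{K,r^*,v_0\}$, is closed under taking blocks, and is well-orderable in $M$ by Lemma~\ref{core}(2).

Suppose that $\bar p$ has a path. Since $K\cap H=\emptyset$, all its $r_i$ lie in $\dom f_p$. Hence none of them is $r^*$, and so all its $z_i$ lie in $\dom f_p$ as well. This is impossible, so $\bar p\in\bbQ$. As $K,r^*\notin Y_p$, we have $\bar p\le p$. This proves the density assertion. Note also that $\bar p\in O(x,s+g)$ for every $g\in\Gamma$.

\emph{Step 2: extensions that overlap only in $H$.} By (C3), and because $V$ has a one-to-one $\lambda$-sequence of reals, $M$ contains a sequence of points $\la g_\xi,c_\xi\ra\in\Gamma\times\cR$, $\xi<\lambda$, that are pairwise mutually generic over $V[x,s]$.

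The reals that support some $q\le\bar p$ in $D_\xi$ form a nonempty set in $O(x,s+g_\xi)$. By (C2), some such $q$ is supported by $y_\xi=\la x,s+g_\xi,c_\xi\ra$. Let $q_\xi$ be the least one in the well-ordering of $O(y_\xi)$. The sequence $\la q_\xi\ra$ belongs to $M$, as does a sequence of well-orderings of the sets $Y_{q_\xi}$. Lemma~\ref{core}(3), with $w=\la x,s,g_\eta,c_\eta\ra$, gives
\begin{equation}\label{overlap}
Y_{q_\xi}\cap Y_{q_\eta}=H\qquad\text{for }\xi\ne\eta.
\end{equation}

\emph{Step 3: amalgamation.} Let $Y_q=\bigcup_\xi Y_{q_\xi}$ and $f_q=\bigcup_\xi f_{q_\xi}$. Then $Y_q$ is well-orderable in $M$. Since $\dom f_{\bar p}=H\setminus\cK$, equation \eqref{overlap} shows that $f_q$ is a function.

Suppose that $q$ has a path. It is not a path of $\bar p$, so it has a term $v\in Y_{q_\xi}\setminus H$ for some $\xi$. By \eqref{overlap}, $v\in\dom f_{q_\xi}$, and $q_\xi\le\bar p$ gives $f_q(v)\in Y_{q_\xi}\setminus H$. We claim that the next term also lies in $Y_{q_\xi}\setminus H$. This is clear if $v=z_i$. If $v=r_i$, then $f_q(v)$ is the block of $z_i$. The sets $H$ and $Y_{q_\eta}$, $\eta\ne\xi$, omit this block, and therefore omit $z_i$. This proves the claim. By induction, a tail of the path is a path of $q_\xi$, a contradiction. So $q\in\bbQ$.

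If $v\in\dom f_q\setminus\dom f_{q_\xi}$, then $f_q(v)\in Y_{q_\eta}\setminus H$ for some $\eta\ne\xi$, and so $f_q(v)\notin Y_{q_\xi}$. Thus $q\le q_\xi$ for all $\xi$. It follows that $q\le p$ and $q\in\bigcap_\xi D_\xi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
Let $G$ be $\bbQ$-generic over $M$. By Lemma~\ref{dist}, $M[G]$ satisfies $\ZF+\AC_\lambda$ and has no new $\lambda$-sequences of elements of $M$. In particular, $\cR$, $Z$, $\cK$ and the cardinals up to $\lambda$ are unchanged. The union of the $f_p$, $p\in G$, consists of two total functions $\kappa:\cR\to\cK$ and $\rho:Z\to\cR$.

Suppose that $\la r_n\ra\in M[G]$ satisfies $r_{n+1}\in\rho[\kappa(r_n)]$ for all $n$. This sequence is in $M$, and some $p$ forces that it has this property. For each $n$, the conditions $q$ such that
\[
r_n\in\dom f_q\ \wedge\ \exists z\in f_q(r_n)\cap\dom f_q\;(f_q(z)=r_{n+1})
\]
form an open set that is dense below $p$. By distributivity, a single $q$ lies in all these sets. Choosing the witnesses $z$ by a well-ordering of $Y_q$ produces a path of $q$, a contradiction.

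So $\ax{DB}$ fails in $M[G]$. Take $\lambda=\aleph_\om$ and apply Proposition~\ref{DB}.
\end{proof}

\section{Iterated ultrapowers}\label{ultra}

In this section we work in a model $W$ of $\ZF$. We modify the construction of \cite[Section 3]{H} so that a single level is itself an iterated ultrapower. This will give \L o\'s's Theorem even in some models where $\ACC$ fails.

Let $U$ be an ultrafilter over a set $I$, and assume that some function $I\to\om$ is not constant on any set in $U$. For finite $d\subseteq\bbZ$, let $U_d$ be the tensor power of $U$ over $I^d$. Thus ``for $U_d$-almost all $i$'' abbreviates a string of quantifiers ``for $U$-almost all $i(k)$,'' $k\in d$, with smaller $k$ further to the left.

For a set $Y$, let $\str Y$ be the direct limit of the ultrapowers $Y^{I^d}/U_d$, and let $\eta:Y\to\str Y$ be given by constant functions. Relations $R$ and maps $h$ have the usual extensions $\str R$ and $\str h$, where $\str h([f])=[h\circ f]$. The operation $\ast$ preserves identities and composition, and $\str h\circ\eta=\eta\circ h$.

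\begin{defn}
$U$ \emph{has witnesses} if for every finite $d\subseteq\bbZ$ and every family $\la Y_i\mid i\in I^d\ra$ of nonempty sets there are a finite $e\supseteq d$ and a function $f$ on $I^e$ such that $f(i)\in Y_{i\uhr d}$ for $U_e$-almost all $i$.
\end{defn}

This is exactly what the existential step in the proof of \L o\'s's Theorem requires. So if $U$ has witnesses, \L o\'s's Theorem holds for $\ast$, and $\eta$ is elementary for every set structure. Under $\ACC$, every nonprincipal ultrafilter over $\om$ has witnesses.

\begin{prop}\label{model}
Suppose that $U$ has witnesses and that $X$ is an $\om$-model of Zermelo set theory. There is a structure $\fN(X,U)$ with standard part $X$ that satisfies $\ax{O}$, $\ax{GT}$, $\ax{IS}$, $\ax{HO}$ and $\ax{SF}$. If $X$ contains all reals of $W$, then it also satisfies $\ax{SP}$ and $\ax{SC}$.
\end{prop}

\begin{proof}
Define $\in$--structures $X_0=X$ and $X_{n+1}=\str X_n$. To each strictly increasing $u:m\to n$ we assign $\hat u:X_m\to X_n$ by recursion on $n$. For $n=0$ it is the identity. For $n>0$ let
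\[
\hat u=\begin{cases}
\eta\circ\hat v,\ \text{where } v(k)=u(k)-1,&\text{if }0\notin\ran u;\\
\str{\hat v},\ \text{where } v(k)=u(k+1)-1,&\text{if }0\in\ran u.
\end{cases}
\]
In both cases $v$ maps into $n-1$. By \L o\'s's Theorem and induction, each $\hat u$ is an elementary embedding. The assignment $u\mapsto\hat u$ preserves identities and composition. This follows by induction from the same properties of $\ast$ and the equation $\str h\circ\eta=\eta\circ h$.

Let the universe of $\fN(X,U)$ be the direct limit of the $X_n$ under the embeddings assigned to the inclusions $n\subseteq n+1$, and identify each $X_n$ with its image. As $X$ is an $\om$-model, labels are just the finite subsets of $\om$. For $\sfa\subseteq n$, let $e_\sfa:X_{|\sfa|}\to X_n$ be the embedding assigned to the increasing enumeration of $\sfa$. As a map into the limit, it does not depend on $n$. Put
\[
\bbS_\sfa=\ran e_\sfa,\qquad \bI_\sfa^\sfb=e_\sfb\circ e_\sfa^{-1}\quad(|\sfa|=|\sfb|).
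\]
Then $\ax{GT}$ and all clauses of $\ax{IS}$ except (3) are immediate. The assumption on $U$ gives $\ax{O}$.

For $\sfa\subseteq n$, the recursion says that $e_{1\oplus\sfa}=\eta\circ e_\sfa$ and $e_{1\boxplus\sfa}=\str e_\sfa$, where $\eta:X_n\to X_{n+1}$. Hence, for $\sfa,\sfb\subseteq n$,
\begin{equation}\label{shift}
\bbS_{1\oplus\sfa}=\eta[\bbS_\sfa],\quad
\bI_\sfa^{1\oplus\sfa}=\eta\uhr\bbS_\sfa,\quad
\bbS_{1\boxplus\sfa}=\str\bbS_\sfa,\quad
\bI_{1\boxplus\sfa}^{1\boxplus\sfb}=\str\bI_\sfa^\sfb.
\end{equation}
Every subset of $n+1$ has the form $1\oplus\sfa$ or $1\boxplus\sfa$ with $\sfa\subseteq n$. So clause (3) follows by induction on $n$ from \eqref{shift} and the identities
\[
\str A\cap\str B=\str(A\cap B),\qquad \eta[A]\cap\str B=\eta[A]\cap\eta[B]=\eta[A\cap B].
\]

To verify $\ax{HO}$, choose $n$ that includes $\sfa$ and all labels in $\Phi$. Then $\Phi$ is a first-order assertion about $X_n$ expanded by the $\bbS_\sfb$ and $\bI_\sfb^\sfc$, for $\sfb,\sfc\subseteq n$. By \eqref{shift}, $\Phi^{\uparrow1}$ is the same assertion about the $\ast$-extension of this structure. The elementarity of $\eta$ gives $\ax{HO}$ for $r=1$. The general case follows by induction, since $1\boxplus(r\boxplus\sfb)=(r+1)\boxplus\sfb$ and $1\oplus(r\oplus\sfa)=(r+1)\oplus\sfa$.

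Standard finite sets are really finite, so $\ax{SF}$ holds. Finally, $\fN(X,U)$ is a set in $W$, so every collection of standard natural numbers definable in it is a real of $W$. This gives the last assertion.
\end{proof}

\section{Conservativity}\label{cons}

Throughout this section, $\alpha$ is a limit ordinal greater than $\om+\om$, and $V_\alpha$ is computed in the ground model $V$. We use the following criterion. \emph{Suppose that $T\supseteq\ZF$ proves that for every $\alpha$ some forcing adds a model of $\Sigma$ whose $\in$--reduct is elementarily equivalent to $V_\alpha$. Then $\ZF+\Sigma$ is conservative over $T$.}

Indeed, let an $\in$--sentence $\phi$ follow from $\Sigma$ and a finite $T_0\subseteq T$. Arguing in $T$, use Reflection to choose $\alpha$ such that $V_\alpha$ satisfies $T_0$ and $\phi$ is absolute for $V_\alpha$. The model of $\Sigma$ satisfies $T_0$, hence $\phi$. So $\phi$ holds in $V_\alpha$, and therefore in $V$.

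In each application, $\Sigma$ consists of the relevant axioms other than $\ZF$.

\subsection{Conservativity over $\ZF+\ACC+\ADC(\bbR)$}
We add an ultrafilter by the forcing used in \cite[Section 7]{H}.

\begin{proof}[Proof of Theorem~\ref{C}(a)]
Let $\bbP$ be the set of infinite subsets of $\om$, ordered by inclusion modulo finite sets. Descending $\om$-sequences in $\bbP$ have lower bounds, and conditions are reals. So $\ADC(\bbR)$ implies that $\bbP$ is $\om$-distributive. For a generic $U$, the model $W=V[U]$ therefore has no new reals and satisfies $\ACC$. In $W$, $U$ is a nonprincipal ultrafilter over $\om$. By Proposition~\ref{model}, it remains to verify $\ax{SN}$ in $\fN(V_\alpha,U)$.

Let $p,q\in\bbP$ be coinfinite, and let $\pi\in V$ be a permutation of $\om$ with $\pi[p]=q$. If $U\ni p$ is generic, then its image $\pi U\ni q$ is generic and gives the same extension. Moreover, $\pi$ induces an isomorphism of $\fN(V_\alpha,U)$ with $\fN(V_\alpha,\pi U)$ that fixes $V_\alpha$ pointwise. Hence the truth value in $\fN(V_\alpha,U)$ of any formula with standard parameters is decided by the trivial condition. The collection of standard elements of a standard set that satisfy such a formula is thus in $V$, and so in $V_\alpha$. This is $\ax{SN}$.
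\end{proof}

\begin{proof}[Proof of Proposition~\ref{E}]
Over a model of $\ZF$, force a surjection $g:\om\to V_\alpha$ with finite sequences as conditions. Then $L(g)$ satisfies $\ZFC$ and contains $V_\alpha$. Let $U$ be generic for $\bbP^{L(g)}$, and form $\fN(V_\alpha,U)$ in $W=L(g)[U]$. Again only $\ax{SN}$ needs proof.

By the preceding argument, the truth of formulas with standard parameters in $\fN(V_\alpha,U)$ is definable in $L(g)$ from $V_\alpha$. Replacing an initial segment of $g$ by any condition of the same length preserves genericity and does not change $L(g)$. So these truth values are decided by the trivial condition of the collapse, and $\ax{SN}$ follows as before.
\end{proof}

\subsection{Conservativity over $\ZF+\PIT$}
For theories with one level of standardness, the corresponding result is due to Hrbacek~\cite{H12}. In order to iterate, we need witnesses for all structures at once. We obtain them in an inner model that satisfies Blass's principle of small violations of choice~\cite{B}.

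\begin{proof}[Proof of Theorem~\ref{C}(b)]
Let $X=V_\alpha$ and $I=X^{<\om}\subseteq X$. By $\PIT$, there is an ultrafilter $U'$ over $I$ that contains $\{t\mid x\in\ran t\}$ for every $x\in X$. Let $W=L(X)[U']$ be the model constructed over $X$ with $U'$ as a predicate. It satisfies $\ZF$ and contains $U=U'\cap W$, which is an ultrafilter there. Every element of $W$ is definable in $W$ from $X$, $U$, an ordinal and an element of $X$. Consequently, every set in $W$ is included in the range of a function $\pi\in W$ with domain $\theta\times X$, for some ordinal $\theta$.

We show that $U$ has witnesses in $W$. Given $\la Y_i\mid i\in I^d\ra$, take such a $\pi$ for $\bigcup_iY_i$, and take an integer $k$ above all elements of $d$. For $\la i,t\ra\in I^d\times I$, let $f(i,t)=\pi(\xi,t(l))$, where $\la\xi,l\ra$ is lexicographically least such that this value lies in $Y_i$. If there is no such pair, let $f(i,t)=\emptyset$. For every $i$ we have $f(i,t)\in Y_i$ for $U$-almost all $t$. So $f$ works for $e=d\cup\{k\}$.

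Form $\fN(X,U)$ in $W$ by Proposition~\ref{model}. This structure belongs to $V$, and $X$ contains all subsets of its elements. So Standardization holds in full.

In Idealization, only the implication from left to right needs proof. Suppose that the left side holds for $\phi(x,y,p)$. Write $p=[f]\in X_{n+1}=\str X_n$, where $f:I^d\to X_n$. For every $t\in I$, the set $\ran t$ is standard and finite. By \L o\'s's Theorem,
\[
X_n\vDash\exists y\;\forall x\in\ran t\;\phi(x,y,f(i))\qquad\text{for $U_d$-almost all }i.
\]
Take $k\in\bbZ$ \emph{below} all elements of $d$, and let $h\in X_{n+1}$ be represented by the function $t\mapsto\ran t$ of the $k$-th coordinate. Then $X_{n+1}\vDash\exists y\,\forall x\in h\;\phi(x,y,p)$. By the choice of $U'$, every standard set belongs to $h$. This proves Idealization, and with it conservativity.

Conversely, the theory proves $\PIT$ by the usual argument~\cite{H12}. Given a standard proper filter over a set $Y$, Idealization provides a point $y$ in all its standard members. Standardizing $\{B\subseteq Y\mid y\in B\}$ gives an ultrafilter that extends it. Transfer then gives the result for all filters.
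\end{proof}

\subsection{Choice for sets of bounded rank}
Under the hypotheses of Theorem~\ref{D}, choice may fail badly in $V_\alpha$. We therefore replace $V_\alpha$ by an elementarily equivalent model that has all the reals and lies in a model of $\ZFC$. The construction adapts the method by which Knight, Kueker and Shelah obtained atomic models for theories of size $\aleph_1$ (see \cite{Kn}). It uses locally isolated types, as in model theory over a predicate (see \cite{U}).

\begin{prop}\label{full}
Assume \textup{(i)} $\WO(\cP(\bbR))$ or \textup{(ii)} $\ADC(V_{\om+\om+1})$. For every $\alpha$, some generic extension has an inner model $W\vDash\ZFC$ in which there is an $\om$-model $X\equiv V_\alpha$ containing all reals of $W$.
\end{prop}

\begin{proof}
In case (i), let $P_n=V_{\om+1}$ for all $n\in\om$, and fix a well-ordering $\lhd$ of $V_{\om+2}$. In case (ii), let $P_n=V_{\om+1+n}$. Put $P=\bigcup_nP_n$. Each $P_n$ is definable in $V_\alpha$ and has a definable pairing function $P_n^2\to P_n$. Let $\cL$ be the $\in$--language with constants for the elements of $P$ and, in case (i), a constant for $\lhd$. Let $T$ be the complete $\cL$-theory of $V_\alpha$.

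Force with functions from countable ordinals into $P$, ordered by extension. Under either hypothesis $\om_1$ is regular, so descending $\om$-sequences of conditions have lower bounds. The set of conditions is a surjective image of $\cR$ in case (i), and of $V_{\om+\om+1}$ in case (ii), so Dependent Choice holds for it. The forcing therefore adds no reals, and it adds a surjection $g:\om_1\to P$. In the extension, choose a set of ordinals $B$ with $P,T,g\in L[B]$, and put $W=L[B]$. Then $W$ satisfies $\ZFC$, has exactly the reals of $V$, and satisfies $|\cL|=\aleph_1$. We work in $W$ from now on.

Let $A$ be a set of new constants. Call a complete consistent $\cL(A)$-theory $T'\supseteq T$ \emph{tight} if, whenever $T'\vdash\exists y\in P_n\,\theta(y)$, there is $p\in P_n$ with $T'\vdash\theta(p)$. The theory $T$ is tight, and unions of chains of tight theories are tight.

\medskip
\emph{Claim. Suppose that $A$ is countable, $T'$ is a tight $\cL(A)$-theory, and $T'\vdash\exists x\,\phi(x)$. Then for a new constant $b$ there is a tight $\cL(A\cup\{b\})$-theory $T''\supseteq T'\cup\{\phi(b)\}$.}

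\medskip
There are only countably many pairs $\la\psi(x,y),n\ra$, where $n\in\om$ and $\psi$ is an $\cL(A)$-formula with no constants from $P$. Enumerate them as $\la\psi_k,n_k\ra$, $k\in\om$, and consider the definable operations
\[
t_k(x)=\{y\in P_{n_k}\mid\psi_k(x,y)\}.
\]
We define successively stronger $\cL(A)$-formulas $\phi=\phi_0,\phi_1,\ldots$ such that $T'$ proves that $\phi_{k+1}$ has a solution and that $t_k$ is constant on its solutions.

In case (i), the values of $t_k$ lie in $V_{\om+2}$. Let $\phi_{k+1}(x)$ say that $\phi_k(x)$ holds and that $t_k(x)$ is the $\lhd$-least value of $t_k$ on the solutions of $\phi_k$. In case (ii), the values of $t_k$ lie in $P_{n_k+1}$. By tightness, $T'\vdash\exists x\,(\phi_k(x)\wedge t_k(x)=p)$ for some $p\in P_{n_k+1}$. Let $\phi_{k+1}(x)$ be $\phi_k(x)\wedge t_k(x)=p$.

The theory $T''$ generated by $T'\cup\{\phi_k(b)\mid k\in\om\}$ is consistent by compactness. Let $\theta(x,y)$ be any $\cL(A)$-formula, and let $n\in\om$. Choose $n'\ge n$ such that $P_{n'}$ contains the constants from $P$ that occur in $\theta$. Replace these constants by variables, and use pairing on $P_{n'}$ to merge them with $y$. This gives one of the pairs $\la\psi_k,n_k\ra$, and $t_k(x)$ determines $\{y\in P_n\mid\theta(x,y)\}$. Therefore
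\[
T''\vdash\forall y\in P_n\;\bigl[\theta(b,y)\eqi\exists x\,(\phi_{k+1}(x)\wedge\theta(x,y))\bigr].
\]
The right side is an $\cL(A)$-formula. So $T''$ inherits completeness (take $y$ to be a dummy variable) and tightness from $T'$. This proves the Claim.

\medskip
Apply the Claim $\om_1$ times, taking unions at limit stages. At each stage only countably many new constants have been added. There are $\aleph_1$ formulas in all, so by bookkeeping we can ensure that every existential sentence of the final theory has a witnessing constant. Let $X$ be the term model of this theory. Then $X\vDash T$. By tightness, every element of $(V_{\om+1})^X$ is named by a constant from $V_{\om+1}$. So $X$ is an $\om$-model with exactly the reals of $W$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{D}]
Take $W$ and $X$ from Proposition~\ref{full}, and let $U$ be a nonprincipal ultrafilter over $\om$ in $W$. By Proposition~\ref{model}, $\fN(X,U)$ satisfies all axioms of $\SPOTS^\circ+\ax{SC}$ other than those of $\ZF$. Its $\in$--reduct is elementarily equivalent to $V_\alpha$, so the criterion applies.
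\end{proof}

\textbf{Final Remark.}
The proof of Theorem~\ref{D} does not give $\ax{SN}$, because $X$ need not contain the subsets of its elements that are definable in $\fN(X,U)$. We do not know whether that theorem holds for $\SPOTS$ itself, or whether $V_{\om+\om+1}$ can be lowered to $\cP(\bbR)$ in it. We also do not know a natural axiomatization of the $\in$--consequences of $\SPOTS$. By the results above, they follow from $\ZF+\PIT$ and from $\ZF+\ACC+\ADC(\bbR)$, but neither from $\ZF+\ACC$ nor from $\ZF+\WO(\bbR)$.

\begin{thebibliography}{99}

\bibitem{BHK} J. E. Baumgartner, L. A. Harrington and E. M. Kleinberg, \emph{Adding a closed unbounded set}, J. Symbolic Logic 41 (1976), 481--482.

\bibitem{B} A. Blass, \emph{Injectivity, projectivity, and the axiom of choice}, Trans. Amer. Math. Soc. 255 (1979), 31--59.

\bibitem{F} S. Feferman, \emph{Some applications of the notions of forcing and generic sets}, Fund. Math. 56 (1965), 325--345.

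\bibitem{HL} J. D. Halpern and A. L\'evy, \emph{The Boolean prime ideal theorem does not imply the axiom of choice}, in: Axiomatic Set Theory, Proc. Sympos. Pure Math. XIII, Part I, Amer. Math. Soc., 1971, 83--134.

\bibitem{H12} K. Hrbacek, \emph{Axiom of Choice in nonstandard set theory}, J. Log. Anal. 4 (2012), Paper 8.

\bibitem{H} K. Hrbacek, \emph{Multi-level Nonstandard Analysis and the Axiom of Choice}, arXiv:2405.00621, corrected version of August 25, 2024.

\bibitem{HK} K. Hrbacek and M. G. Katz, \emph{Infinitesimal analysis without the Axiom of Choice}, Ann. Pure Appl. Logic 172 (2021), 102959; arXiv:2009.04980.

\bibitem{Jech} T. Jech, \emph{The Axiom of Choice}, North-Holland, 1973.

\bibitem{Jin} R. Jin, \emph{A simple combinatorial proof of Szemer\'edi's theorem via three levels of infinities}, Discrete Analysis 2023:15.

\bibitem{Kar} A. Karagila, \emph{Fodor's lemma can fail everywhere}, arXiv:1610.03985.

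\bibitem{KS} A. Karagila and J. Schilhan, \emph{Sequential and distributive forcings without choice}, arXiv:2112.14103.

\bibitem{Kn} J. F. Knight, \emph{Prime and atomic models}, J. Symbolic Logic 43 (1978), 385--393.

\bibitem{LZ} P. B. Larson and J. Zapletal, \emph{Geometric Set Theory}, Amer. Math. Soc., 2020.

\bibitem{U} A. Usvyatsov, \emph{On the existence property over a predicate}, arXiv:2502.20236.

\end{thebibliography}

\end{document}
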